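# Attainable limits on the work and efficiency of correlated quantum machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlations allow a quantum engine to exceed the Carnot efficiency. The known generalized efficiency formula expresses the excess through an entropy difference that depends on the final state of the baths, and leaves open how large it can be. We determine its attainable range. For stroke machines with a $d$-level working substance and two reservoirs, we find the exact region of heats per cycle compatible with given amounts of initial correlation and entanglement. The maximal work per cycle is $k(T_h-T_c)\ln d$ for uncorrelated reservoirs, $2kT_h\ln d$ for separable ones and $2k(T_h+T_c)\ln d$ for entangled ones. The same region governs the power of machines coupled to both reservoirs at once, at any coupling strength, up to an additive constant in $\ln d$. These results determine when athermal operation can be sustained, and they turn heat measurements into a witness of entanglement between reservoirs of any size.

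## INTRODUCTION

Carnot's theorem makes two statements: no engine exceeds the efficiency $\eta_C=1-T_c/T_h$, and some engine comes arbitrarily close to it. The bound presupposes uncorrelated reservoirs. Correlations add a term of either sign to the entropy balance [1–3]. Aguilar and Lutz [1] derived the complete balance for a cyclically driven machine and obtained

$$\eta\le\eta_C-\frac{kT_{\min}\,\Delta\sigma}{Q^{\rm in}} .\tag{1}$$

Here $Q^{\rm in}$ is the heat intake, and $\sigma$ collects all correlations and displacements from equilibrium. They also identified an athermal regime, in which most of the work comes from the decrease of $\sigma$.

Equation (1) does not say how negative $\Delta\sigma$ can be made, and it does not distinguish entanglement from other correlations. Conditions for remaining in the athermal regime were left open in Ref. [1]. Engines fueled by correlations have been studied in particular models [4,5], and optimal energy extraction has been analyzed when global unitaries on all correlated bodies are allowed [6,7]. Recent refinements of the second law treat information flow with initially uncorrelated baths [8], or bound the efficiency along a given trajectory of the engine [9]. None of these works gives the optimum for a machine that links its reservoirs only through a small working substance.

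We solve this optimization problem. We derive Clausius inequalities that contain no final state of the reservoirs, and we construct machines that saturate them. The working substance must carry the correlations it consumes, and it can consume separable correlations only half as fast as entanglement. We then obtain the maximal work and efficiency and the conditions for lasting athermal operation.

## RESULTS

**Sharp Clausius inequalities**

A working substance $\mathcal S$ of dimension $d\ge2$ interacts with reservoirs $\mathcal R_j$ of finite but arbitrary size, with temperatures $T_j>0$:

$$H_{\rm tot}(t)=H_{\mathcal S}(t)+\sum_j\big[H_j+G_j(t)+V_j(t)\big].\tag{2}$$

We have split the general coupling of Ref. [1] into a part $G_j$ acting on $\mathcal R_j$ alone and a part $V_j$ acting on $\mathcal S\mathcal R_j$. The driving is piecewise continuous, and the initial state is arbitrary.

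Let $q_j=-\Delta\langle H_j\rangle$ be the heat released by $\mathcal R_j$ during the whole run. The extracted work is $\sum_jq_j-\Delta U$, where $U$ is the energy of $\mathcal S$ including the couplings [1]. We set

$$x_j=\frac{q_j}{kT_j}-D\big(\rho_j(0)\,\|\,\rho_j^{\rm th}\big),$$

where $D$ is the relative entropy and $\rho_j^{\rm th}$ the Gibbs state. For locally thermal reservoirs, $x_j=q_j/kT_j$.

Two numbers characterize the initial correlations. For an extension of the state to a finite auxiliary system $X$, define

$$C_X=S(\mathcal S|X)+\sum_jS(\mathcal R_j|X)-S(\mathcal S\mathcal R_1\mathcal R_2\cdots|X),$$

with $S(\cdot|\cdot)$ the conditional von Neumann entropy. The total correlation $C$ is the initial value for trivial $X$. The squashed entanglement is $E=\frac12\inf_XC_X(0)$ [10,11]. It vanishes for fully separable states. The second law of Ref. [1] implies

$$\sum_jx_j\le C+\Delta S(\mathcal S).\tag{3}$$

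We first consider *stroke machines*, in which at most one $V_j$ is nonzero at a time. A stroke may have any duration and strength. Let $L$ bound the entropy of $\mathcal S$ at the beginning and end of every stroke. One may always take $L=\ln d$.

**Theorem 1.** *For any number of reservoirs, a run with $n_j$ strokes on $\mathcal R_j$ and $M=\sum_jn_j$ strokes in total satisfies*

$$x_j\le n_jL+\min\{n_jL,\ C/2\},\qquad \sum_jx_j\le ML+E .\tag{4}$$

For $N$ cycles, each with one hot and one cold stroke, this reads

$$x_h,\,x_c\le K+\min\{K,\ C/2\},\qquad x_h+x_c\le 2K+E,\tag{5}$$

with $K=NL$. The same inequalities hold without any stroke structure.

**Theorem 2.** *Every two-reservoir machine of the form (2) obeys Eq. (5) with*

$$K=L+\min_{j=h,c}\frac1\hbar\int\ell\,\delta V_j\,dt,\qquad \ell=\ln d+5 .\tag{6}$$

*Here $\delta V_j$ is the instantaneous standard deviation of $V_j$, and $L$ bounds the initial and final entropies of $\mathcal S$. For any $0<\alpha<1$ one may instead take $\ell=S_\alpha+5/(1-\alpha)$, where $S_\alpha$ is the Rényi entropy of $\rho_{\mathcal S}(t)$.*

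The Rényi form contains no dimension, so it applies uniformly to all truncations of an oscillator engine.

To state attainability, we take locally thermal reservoirs with $C\le N\bar C$ and $E\le N\bar E$. We call $\bar x_j$ *attainable* if $x_j/N\to\bar x_j$ as $N\to\infty$ for some choice of reservoirs, initial states and protocols. Define the region

$$\mathcal P_L:\qquad \bar x_h,\bar x_c\le\xi,\qquad \bar x_h+\bar x_c\le r,\tag{7}$$

$$\xi=\min\{2L,\ L+\bar C/2\},\qquad r=\min\{\bar C,\ 2L+\bar E,\ 4L\}.$$

**Theorem 3.** *Let $L=\ln d$.*

*(a) For stroke machines running $N$ cycles between two reservoirs, the attainable region is exactly $\mathcal P_L$.*

*(b) For $m\ge2$ reservoirs visited in turn in each cycle, the largest attainable $\sum_j\bar x_j$ is $\min\{\bar C,\ mL+\bar E,\ 2mL\}$.*

*(c) Consider all two-reservoir machines with $\|V_j\|\le g$ and $d\ge4$, running for a time $N\hbar/g$. Their attainable region contains $\mathcal P_{\ln\lfloor d/2\rfloor}$ and is contained in $\mathcal P_{\ln d+5}$.*

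All proofs are in the Supplemental Information.

**Maximal work and efficiency**

Let $T_h>T_c$ and $\Delta U/N\to0$. The work per cycle is then $w=kT_h\bar x_h+kT_c\bar x_c$. The efficiency of Ref. [1], applied to the whole run, is $w$ divided by the sum of the positive heats per cycle. The quantity $-\Delta\sigma/N$ tends to $\bar x_h+\bar x_c$, so its largest attainable value is exactly $r$.

Optimizing over the region (7) gives

$$w_{\max}=k(T_h-T_c)\,\xi+kT_c\,r .\tag{8}$$

For $0<w\le w_{\max}$, the maximal efficiency is

$$\eta_{\max}(w)=\begin{cases}1,& w\le kT_hr,\\[4pt] \dfrac{\eta_C}{1-kT_cr/w},& w>kT_hr .\end{cases}\tag{9}$$

The second line shows that Eq. (1) is attainable up to the ceiling (8), beyond which no engine exists. For $\bar C\le2\ln d$, the efficiency at maximal work is

$$\eta^*=1-\frac{T_c}{T_h}\,\frac{2\ln d-\bar C}{2\ln d+\bar C}.\tag{10}$$

It equals one for larger $\bar C$. The limiting cases of Eq. (8) are:

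| Initial state | Maximal work per cycle |
|---|---|
| uncorrelated | $k(T_h-T_c)\ln d$ |
| separable | $2kT_h\ln d$ |
| arbitrary | $2k(T_h+T_c)\ln d$ |

By Theorem 3(c), the maximal power under simultaneous coupling is $g/\hbar$ times these values, with $\ln d$ replaced by $\ln d+O(1)$.

**Characterizing entropic resources**

A given amount of $\sigma$ can be consumed at different speeds, depending on its nature. Separable correlations can be consumed at no more than $\ln d$ per stroke, and entangled ones at up to $2\ln d$. For locally thermal reservoirs, Eq. (4) therefore gives

$$E\ \ge\ \sum_j\frac{q_j}{kT_j}-M\ln d .\tag{11}$$

Heats, temperatures and the size of the working substance thus certify a minimal amount of initial entanglement. The threshold is independent of the size of the reservoirs. By Theorem 3, its coefficient cannot be lowered.

**Sustained athermal operation**

The work splits into a thermal part $k(T_h-T_c)\bar x_h$ and an entropic part $kT_c(\bar x_h+\bar x_c)$. The regime is athermal when the entropic part is the larger [1].

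Equation (7) shows that athermal operation with $w>0$ is attainable if and only if $\bar C>0$. A resource that does not grow with $N$ can only support a transient.

At maximal work, the engine is athermal precisely when $T_h/T_c<1+r/\xi$. With sufficient correlations, this means $T_h<2T_c$ for separable reservoirs and $T_h<3T_c$ for entangled ones.

**Three elementary engines**

The optimal machines use degenerate $d$-level registers inside the reservoirs. Their Gibbs state is maximally mixed. A register in a known pure state, which we call a *blank*, can be exchanged for heat $kT_j\ln d$ with arbitrarily small loss.

In one round trip, $\mathcal S$ carries a hot register $a$ to the cold reservoir and back. Let $a'$ be a second hot register and $b,b'$ two cold ones. Three operations suffice.

1. *Carnot transport.* The mixed register $a$ is swapped with a cold blank.
2. *Coherent erasure.* The pair $aa'$ is in a uniformly random generalized Bell state $(W_\mu\otimes\mathbb 1)|\Phi\rangle$, where the $W_\mu$ are the $d^2$ Weyl operators. The label $\mu$ is stored in $bb'$. The cold stroke applies $W_\mu^\dagger$ to $a$, controlled by $\mu$, which leaves $aa'$ pure. This is the time reverse of coherent dense coding, described by Harrow and Shor [12].
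3. *Pair exchange.* The pairs $ab$ and $a'b'$ are maximally entangled. Swapping $a$ with $b'$ leaves both $aa'$ and $bb'$ pure.

In units of $\ln d$, their yields and costs are:

| Operation | $(x_h,x_c)$ | $C$ | $E$ |
|---|---|---|---|
| 1 | $(1,-1)$ | 0 | 0 |
| 2 | $(2,0)$ | 2 | 0 |
| 3 | $(2,2)$ | 4 | 2 |

For a qubit with $T_h=2T_c$, they deliver $1$, $4$ and $6$ times $kT_c\ln2$ per cycle.

Operation 2 burns separable fuel, but it entangles $\mathcal S$ with the hot reservoir on the way. Such entanglement is necessary: if $\mathcal S$ is never entangled with the reservoir it is about to meet, then $w\le k(T_h+T_c)\ln d$.

## DISCUSSION

We have replaced the protocol-dependent term in the generalized Carnot formula by its attainable range. For two-reservoir stroke machines the answer is exact for every $d$ in the limit of many cycles. For simultaneous coupling to two reservoirs it is exact to leading order in $\ln d$.

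The upper bounds hold for every initial state. Attainability concerns the best state with given $\bar C$ and $\bar E$, and it uses unrestricted local controls $G_j$. As in Ref. [1], the cost of preparing the correlations is not charged to the engine. The optimum for a prescribed mixed state, and the additive constant for simultaneous coupling, remain open.

---

# Supplemental Information

We use three standard inequalities. For disjoint systems $\mathcal S,A,Z$,

$$|S(\mathcal S|A)|\le S(\mathcal S),\qquad S(\mathcal S|A)\ge S(\mathcal S|AZ),\qquad S(\mathcal S|A)+S(\mathcal S|Z)\ge0 .\tag{S1}$$

The last two are strong subadditivity and weak monotonicity [13]. Expanding the relative entropy at the final time $t_f$ gives

$$x_j=-\Delta S(\mathcal R_j)-D\big(\rho_j(t_f)\|\rho_j^{\rm th}\big)\le-\Delta S(\mathcal R_j).$$

It therefore suffices to bound the entropy lost by the reservoirs. Auxiliary systems never evolve.

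## I. Derivation of the inequalities for stroke machines

Merge consecutive strokes on the same reservoir, which only strengthens Eq. (4). Let $\mathcal R_{(s)}$ be the reservoir of stroke $s$. Denote $S(\mathcal S|\mathcal R_{(s)})$ by $b_s$ before that stroke and by $a_s$ after it.

The stroke conserves $S(\mathcal S\mathcal R_{(s)})$ and the entropy of every other reservoir. Hence $\mathcal R_{(s)}$ loses the entropy $a_s-b_s\le2L$, which gives $x_j\le2n_jL$.

If $\mathcal S$ and $\mathcal R_{(s)}$ are separable before each stroke, then $b_s\ge0$ and $x_j\le n_jL$. This proves the remark on operation 2.

**The bound involving $C$.** Let $P$ purify the initial state, and let $I$ denote mutual information. Initially,

$$I(P{:}\mathcal R_j)=2S(\mathcal R_j)-I(\mathcal R_j{:}\,\mathcal S\mathcal R_{\ne j})\ge2S(\mathcal R_j)-C .$$

A stroke on $\mathcal R_j$ conserves $I(P{:}\mathcal S\mathcal R_j)$. By Eq. (S1), this quantity exceeds $I(P{:}\mathcal R_j)$ by an amount between $0$ and $2L$, both before and after the stroke. Each such stroke therefore lowers $I(P{:}\mathcal R_j)$ by at most $2L$. Other strokes leave it unchanged.

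At the end, $I(P{:}\mathcal R_j)\le2S(\mathcal R_j)$. Thus $-\Delta S(\mathcal R_j)\le n_jL+C/2$.

**The bound involving $E$.** Fix an extension $X$. Define $a'_s,b'_s$ like $a_s,b_s$, but conditioned on $\mathcal R_{(s)}X$. Let $a'_0$ be the initial value of $S(\mathcal S|X)$.

Strong subadditivity gives $b_s\ge b'_s$. Successive reservoirs differ, so weak monotonicity gives $b_s\ge-a'_{s-1}$. Adding these and summing over $s$,

$$-2\sum_sb_s\le a'_0-a'_M+\sum_s(a'_s-b'_s).$$

The last sum equals $-\sum_j\Delta S(\mathcal R_j|X)$. Since the global conditional entropy is conserved, the right side equals

$$C_X(0)-\big[C_X-I(\mathcal S{:}\mathcal R_{(M)}|X)\big](t_f).$$

The bracket is the conditional total correlation with $\mathcal S\mathcal R_{(M)}$ treated as one party, so it is nonnegative. Using $a_s\le L$, we find

$$\sum_s(a_s-b_s)\le ML+\tfrac12C_X(0).$$

Taking the infimum over $X$ proves Theorem 1. ∎

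## II. Derivation of the inequalities for simultaneous coupling

Call the reservoirs $A$ and $B$, and fix an extension $X$ and $0<\alpha<1$. We may assume that $\rho_{\mathcal SABX}$ has full rank. Unitary evolution preserves this property, and the resulting inequalities extend to all states by continuity. The form $\ell=\ln d+5$ follows from $S_\alpha\le\ln d$ by letting $\alpha\to0$.

For a system $Z$ disjoint from $\mathcal S$, define $\kappa_Z=\ln\rho_Z-\ln\rho_{\mathcal SZ}$.

**Lemma.** *The operators*

$$\Theta_1=\kappa_B+\kappa_{AX}-\kappa_A,\qquad \Theta_2=S_\alpha-\kappa_A-\kappa_B$$

*satisfy $\langle\Theta_i^2\rangle^{1/2}\le\ell=S_\alpha+5/(1-\alpha)$.*

Bounding the terms separately would lose the factor of two between separable and entangled states. We instead bound a generating function on a complex strip.

*Proof. Step 1: two vector estimates.* Let $\psi$ be a purification on $\mathcal SABXY$. Put $\theta=(1-\alpha)/2$ and $\Omega=e^{\theta S_\alpha}\ge1$. With powers taken on supports, define

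$$u_A(z)=\rho_A^{z}\rho_{\mathcal SA}^{-z}\psi,\qquad v_{A,Z}(z)=\rho_{AZ}^{z}\rho_A^{-z}\rho_{\mathcal SA}^{z}\rho_{\mathcal SAZ}^{-z}\psi,$$

and likewise with $B$ in place of $A$. Products of the second kind appear in the Rényi conditional mutual information [14]. We claim

$$\|u_A(z)\|\le\Omega,\qquad \|v_{A,Z}(z)\|\le1\qquad(\operatorname{Re}z=\theta).\tag{S2}$$

For positive operators, ${\rm tr}\,\rho^\alpha\omega^{1-\alpha}$ cannot decrease under a partial trace [15]. Tracing out $A$ gives

$$\|u_A\|^2={\rm tr}\,\rho_{\mathcal SA}^\alpha(\mathbb 1_{\mathcal S}\otimes\rho_A)^{1-\alpha}\le{\rm tr}\,\rho_{\mathcal S}^\alpha=\Omega^2 .$$

For $\operatorname{Re}z=0$, all factors in $v_{A,Z}$ are contractions. For $\operatorname{Re}z=1/2$, put $Q=\rho_{AZ}^{z}\rho_A^{-z}\rho_{\mathcal SA}^{z}$. Then $\|v_{A,Z}\|^2\le{\rm tr}\,QQ^\dagger=1$, as one sees by tracing out $\mathcal S$ first. The three-lines theorem gives the second estimate in Eq. (S2).

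*Step 2: generating functions.* Complementary marginals of a pure state satisfy $\rho_Z^z\psi=\rho_{\bar Z}^z\psi$, and operators on disjoint systems commute. These two rules give two expressions for each of the following functions:

$$\chi_1(z)=\langle u_B(\bar z)|v_{A,X}(z)\rangle=\langle v_{B,Y}(-\bar z)|u_A(-z)\rangle,$$

$$\chi_2(z)=e^{zS_\alpha}\langle u_B(-\bar z)|u_A(-z)\rangle=e^{zS_\alpha}\langle\psi|v_{A,XY}(z)\rangle .$$

For $\chi_1$, replace $\rho_{AX}$ by $\rho_{\mathcal SBY}$ on the bra and $\rho_{\mathcal SAX}$ by $\rho_{BY}$ on the ket. For $\chi_2$, replace $\rho_{\mathcal SB}$ by $\rho_{AXY}$ on the bra and $\rho_B$ by $\rho_{\mathcal SAXY}$ on the ket.

Applying Eq. (S2) to the appropriate expression gives $|\chi_i|\le\Omega$ on both lines $\operatorname{Re}z=\pm\theta$. Each $\chi_i$ is a finite sum of exponentials with real exponents, so it is entire and bounded on the strip.

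*Step 3: an inequality of Bernstein type* (compare Ref. [16]). Define

$$h(s)=1-\tfrac12\Big[\chi_i(2i\theta s)+\overline{\chi_i(2i\theta\bar s)}\Big].$$

This function is entire, with $|h|\le1+\Omega$ on $\operatorname{Im}s=\pm\frac12$.

For real $s$, the first expression for $\chi_i(2i\theta s)$ is the expectation of a unitary $U(s)=\mathbb 1+2i\theta s\,\Theta_i+O(s^2)$. Hence $0\le h\le2$ on the real axis, and

$$h(s)=\tfrac12\|(U(s)-\mathbb 1)\psi\|^2=2\theta^2\langle\Theta_i^2\rangle s^2+O(s^3).$$

Choose $\Lambda$ with $\sinh(\Lambda/2)=1+\Omega$. Integrate $h(s)/(s^2\sin\Lambda s)$ around the strip $|\operatorname{Im}s|\le\frac12$, closing the contour midway between distant poles. The vertical sides vanish in the limit. On the horizontal sides $|\sin\Lambda s|\ge\sinh(\Lambda/2)$. The residue theorem gives

$$\left|\frac{2\theta^2\langle\Theta_i^2\rangle}{\Lambda}+\sum_{n\ne0}\frac{(-1)^n\Lambda}{n^2\pi^2}\,h\!\left(\frac{n\pi}\Lambda\right)\right|\le\frac1\pi\int_{-\infty}^\infty\frac{dy}{y^2+1/4}=2 .$$

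The even terms are nonnegative, and the odd terms sum to at least $-\Lambda/2$. Thus $4\theta^2\langle\Theta_i^2\rangle\le\Lambda^2+4\Lambda\le(\Lambda+2)^2$. Finally,

$$\Lambda\le2\,{\rm arsinh}(2\Omega)\le2\ln\Omega+2\ln(2+\sqrt5)<2\theta S_\alpha+3 .$$

Therefore $\langle\Theta_i^2\rangle^{1/2}\le S_\alpha+5/(2\theta)=\ell$. ∎

The lemma also holds with $A$ and $B$ exchanged. For trivial $X$, it bounds $\kappa_A$ and $\kappa_B$ individually.

**Entropy rates.** Let $A$ be the reservoir attaining the minimum in Eq. (6), and write $K=L+K_0$.

For any subsystem $Z$, we have $\hbar\dot S(Z)=i\langle[\ln\rho_Z,H_{\rm tot}]\rangle$. Terms acting entirely inside or entirely outside $Z$ contribute zero. Only $V_A$ crosses the cut between $A$ and $\mathcal SB$. The same vanishing rule lets us insert the remaining logarithm in each $\kappa$, so

$$\hbar\dot S(A)=i\langle[\kappa_A,V_A]\rangle,\qquad \hbar\dot S(\mathcal SB)=-i\langle[\kappa_B,V_A]\rangle .$$

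These formulas also hold for $AX$ and $\mathcal SBX$, with $\kappa_{AX}$ and $\kappa_{BX}$.

Put $\mathcal I=I(A{:}\mathcal SB)$ and $\mathcal I_X=I(A{:}\mathcal SB|X)$. Then

$$\hbar\frac d{dt}\Big(\mathcal I-\tfrac12\mathcal I_X\Big)=\frac i2\Big\langle\big[(\kappa_A+\kappa_{BX}-\kappa_B)-(\kappa_B+\kappa_{AX}-\kappa_A),\,V_A\big]\Big\rangle .$$

Robertson's inequality gives $|\langle[\Theta,V_A]\rangle|\le2\langle\Theta^2\rangle^{1/2}\delta V_A$. By the lemma, each of

$$S(A),\qquad S(\mathcal SB),\qquad S(A)-S(\mathcal SB),\qquad \mathcal I-\tfrac12\mathcal I_X$$

changes by at most $2K_0$ in absolute value during the run.

Write $\lambda_Z=-\Delta S(Z)$. Since $\lambda_A+\lambda_{\mathcal SB}=-\Delta\mathcal I$ and $\mathcal I,\mathcal I_X\ge0$, it follows that

$$\lambda_A,\lambda_{\mathcal SB}\le K_0+\min\{K_0,\tfrac12\mathcal I(0)\},\qquad \lambda_A+\lambda_{\mathcal SB}\le2K_0+\tfrac12\mathcal I_X(0).\tag{S3}$$

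It remains to pass from $\mathcal SB$ to $B$. We have

$$\lambda_B=\lambda_{\mathcal SB}+\Delta S(\mathcal S|B)\le\lambda_{\mathcal SB}+L-S(\mathcal S|B)\big|_{t=0}.$$

By Eq. (S1), the initial value of $-S(\mathcal S|B)$ is at most each of $L$, $\frac12I(\mathcal S{:}B)$ and $\frac12I(\mathcal S{:}B|X)$. Moreover, at $t=0$,

$$C=\mathcal I+I(\mathcal S{:}B),\qquad C_X=\mathcal I_X+I(\mathcal S{:}B|X).$$

Combining these relations with Eq. (S3) gives

$$\lambda_A,\lambda_B\le\min\{2K,\ K+C/2\},\qquad \lambda_A+\lambda_B\le2K+\tfrac12C_X(0).$$

Taking the infimum over $X$ proves Theorem 2. ∎

## III. Construction of optimal machines

The upper bounds in Theorem 3 follow from Eqs. (3)–(6), using $\Delta S(\mathcal S)\le\ln d$ and $\delta V_j\le g$. For attainability we take $H_{\mathcal S}=0$, with all couplings off at the beginning and end. Then $\Delta U=0$.

**Exchanging blanks for heat.** We use the swap ladder of Reeb and Wolf [17]. The reservoir contains uncorrelated cells in full-rank states $\tau_1,\dots,\tau_n$, with Hamiltonians $-kT\ln\tau_i$. These cells are in equilibrium. Swapping a register in state $\tau_0$ with each cell in turn leaves the register in $\tau_n$, and the reservoir releases the heat

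$$\frac q{kT}=S(\tau_n)-S(\tau_0)-\sum_iD(\tau_{i-1}\|\tau_i).\tag{S4}$$

For equal steps between full-rank states, the sum is $O(1/n)$. If $\tau_0$ is pure, a first step to a nearby commuting full-rank state costs arbitrarily little.

A blank therefore yields $q/kT=L$, and preparing an almost perfect blank yields $-L$, each to any desired accuracy. We prepare all required blanks first and spend all remaining blanks last. The final ladders are fixed before the preparation accuracy is chosen, so the imperfection of the blanks has a negligible effect.

Thus $x_j$ equals $L$ times the net number of blanks gained by $\mathcal R_j$, up to $o(N)$. A coarse ladder with $\tau_n=\tau_0$ lowers $x_j$ by any prescribed amount.

**Proof of (a).** Swap $\mathcal S$ with $a$, apply a unitary on $\mathcal S\mathcal R_c$, and swap $\mathcal S$ with $a$ again. This implements the same unitary on $a\mathcal R_c$ and restores $\mathcal S$ exactly. The last swap shares a stroke with the first swap of the next trip. The $2N$ strokes accommodate $N-1$ round trips, of which any number may start from the cold side if these are performed last.

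Supply independent registers for each trip, in the states given for operations 1–3. All reservoir marginals are then thermal, and the values of $C$ add. Choosing $X$ as a record of the labels $\mu$ shows that $E$ is at most the sum of the tabulated values.

- If $\bar C\le2L$, use operation 2 in a fraction $\bar C/(2L)$ of the trips and operation 1 otherwise.
- If $\bar C\ge2L$, use operation 3 in a fraction $(r-2L)/(2L)$ of the trips and operation 2 otherwise.

Both choices attain $(\xi,r-\xi)$. Per trip, they consume correlation $r\le\bar C$ and entanglement at most $\max\{r-2L,0\}\le\bar E$. Rounding the numbers of trips down does not affect the limit.

Exchanging hot and cold gives $(r-\xi,\xi)$, and mixing the two protocols gives the segment between these points. Every point of $\mathcal P_L$ lies componentwise below a point of this segment, and is reached by adding coarse ladders. ∎

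**Proof of (b).** Let $\mathcal S$ start maximally mixed. At each stroke, swap it with a fresh register, so that the content of that register is delivered to the next reservoir. Use three kinds of register:

- An uncorrelated register yields no blank.
- A classical copy of a register in the next reservoir yields one blank after a subtraction gate. It costs $(C,E)=(L,0)$.
- A register maximally entangled with one in the next reservoir yields two blanks. It costs $(C,E)=(2L,L)$.

Mixing adjacent kinds attains $\min\{\bar C/m,\ L+\bar E/m,\ 2L\}$ per stroke. A final swap with an uncorrelated register restores $\mathcal S$. ∎

**Proof of (c).** Take a protocol from (a) for dimension $\lfloor d/2\rfloor$. Between the initial and final ladders it consists of stroke unitaries $U_1,\dots,U_M$, with $M=2N$. The ladders use only the controls $G_j$ and can be run arbitrarily fast.

We execute the strokes with a Feynman clock [18]. Add a flag qubit in state $|0\rangle$ to $\mathcal S$, which keeps its dimension at most $d$. Add a degenerate counter with $N+1$ levels to each reservoir. Initializing the counters to $|0\rangle$ changes $x_j$ by $O(\ln N)$. For $0\le l<N$, define

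$$\Gamma_{2l}=|1\rangle\langle0|\otimes|l{+}1\rangle\langle l|_h\otimes U_{2l+1},\qquad \Gamma_{2l+1}=|0\rangle\langle1|\otimes|l{+}1\rangle\langle l|_c\otimes U_{2l+2}.$$

Let $V_h$ and $V_c$ be the sums of $iJ_n(t)(\Gamma_n-\Gamma_n^\dagger)$ over even and odd $n$, respectively. The terms within each sum act on orthogonal subspaces, so $\|V_j\|\le\max_n|J_n|$.

For every initial state of the other registers, the amplitude $\phi_n$ for having completed $n$ strokes obeys

$$\hbar\dot\phi_n=J_{n-1}\phi_{n-1}-J_n\phi_{n+1},\qquad J_{-1}=J_M=0.\tag{S5}$$

Set

$$\epsilon=N^{-1/3},\qquad s_0=N^{2/3},\qquad v=2ge^{-\epsilon}/\hbar,\qquad f(s)=(1+e^{-\epsilon s})^{-1}.$$

Define $F_n=f(vt-s_0-n)$ for $0\le n<M$, with $F_{-1}=1$ and $F_M=0$. Put $p_n=F_{n-1}-F_n$. Then $\phi_n=\sqrt{p_n}$ solves Eq. (S5) for the couplings

$$J_n=\frac{\hbar\dot F_n}{2\sqrt{p_np_{n+1}}}.$$

Since $|(\ln f')'|\le\epsilon$, both $p_n$ and $p_{n+1}$ are at least $e^{-\epsilon}f'(vt-s_0-n)$. Hence $0\le J_n\le g$.

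At $t=0$ we have $1-p_0\le e^{-\epsilon s_0}$. At the time

$$t=\frac{M-1+2s_0}{v}=(1+o(1))\frac{N\hbar}{g}$$

we have $1-p_M\le e^{-\epsilon s_0}$. The actual evolution, started at $n=0$, therefore completes the protocol with norm error $O(e^{-N^{1/3}/2})$.

At fixed accuracy, the final ladders have total Hamiltonian norm $O(N)$, so this error does not affect the heats per cycle. Omitting $o(N)$ cycles fits the protocol into the time $N\hbar/g$. ∎

## IV. Derivation of the maximal efficiency

On $\mathcal P_L$,

$$w=k(T_h-T_c)\bar x_h+kT_c(\bar x_h+\bar x_c)\le k(T_h-T_c)\bar x_h+kT_cr.\tag{S6}$$

The maximum lies at $(\xi,r-\xi)$. This gives Eqs. (8) and (10), and the condition $T_h/T_c<1+r/\xi$.

Suppose $0<w\le\min\{kT_hr,w_{\max}\}$. If $r\le\xi$, choose the point $(w/kT_h,0)$. If $r>\xi$, scale down $(\xi,r-\xi)$. In both cases neither heat is negative, so $\eta=1$.

Suppose instead $w>kT_hr$. Then $\bar x_c<0$, so $\eta=w/(kT_h\bar x_h)$. Equation (S6) gives

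$$\bar x_h\ge\frac{w-kT_cr}{k(T_h-T_c)}.$$

Equality is attained in $\mathcal P_L$ whenever $w\le w_{\max}$. This proves Eq. (9).

If $\bar C=0$, the entropic part of $w$ is nonpositive, so an engine with $w>0$ is thermal. If $\bar C>0$, the region contains points with $0<\bar x_h\ll\bar x_c$, and these are athermal.

## V. Comparison with previous approaches

For a perfect cycle with locally thermal reservoirs, Ref. [1] gives $-\Delta\sigma=\sum_jx_j$. Without knowledge of the final state, its balance yields Eq. (3). Consider two reservoirs sharing $n$ perfectly correlated classical bits and an initially uncorrelated qubit engine. Equation (3) allows $-\Delta\sigma=n\ln2$. Theorem 1 limits it to $2N\ln2$, however large $n$ is.

The heat-flow witness of Jennings and Rudolph [6] has a threshold set by the dimension of the correlated bodies. In Eq. (11), the dimension of the working substance takes its place. Work extraction under classical communication was studied in Ref. [19]. The work value of a negative conditional entropy, which operations 2 and 3 exploit, was established in Ref. [20].

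Tracking entropies message by message is standard in quantum communication [21], and bounds on the correlations *created* through a small mediator are known [22]. The small incremental entangling theorem [23] bounds an individual entropy rate by a constant times $\|V_j\|\ln d$. Uncertainty relations were applied to entropy rates in Refs. [24,25]. These rate bounds make no distinction between separable and entangled reservoirs. Here that distinction comes from the joint estimate on $\Theta_1$.
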